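# Triangle-free graphs with minimum degree at least n/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak, Polcyn and Reiher showed that the maximal triangle-free graphs with a certain common-neighbour property $\mathcal D_4$ are the blow-ups of Andrásfai and Vega graphs. We extend their structure theorem to a weaker property which, unlike $\mathcal D_4$, follows from $\delta\ge n/3$. This yields a complete classification of the maximal triangle-free graphs with $\delta\ge n/3$. In particular, every triangle-free graph with $\delta\ge n/3$ is four-colourable.

## 1. Introduction

Graphs are finite and have at least two vertices; $n$ denotes the order and $\delta$ the minimum degree. A *blow-up* replaces vertices by non-empty independent sets and edges by complete bipartite graphs.

Call a sequence of $3m$ vertices of $G$, with repetitions allowed, *light* if every vertex of $G$ is adjacent to at most $m$ of its terms. Call it *exact* if every vertex is adjacent to exactly $m$ of its terms. Consider two properties.

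- $\mathcal D_k$: there is no light sequence with $1\le m\le k$.
- $\mathcal E_k$: every light sequence with $1\le m\le k$ is exact.

Clearly $\mathcal D_k$ implies $\mathcal E_k$. By double counting, $\delta>n/3$ implies every $\mathcal D_k$, and $\delta\ge n/3$ implies every $\mathcal E_k$.

### Previous results

Building on work of Chen, Jin and Koh [6], Brandt and Thomassé [5] proved that every maximal triangle-free graph with $\delta>n/3$ is a blow-up of an Andrásfai or Vega graph, and hence four-colourable. This was strengthened as follows.

**Theorem A** (Łuczak, Polcyn, Reiher [11, Theorem 1.2]). *A maximal triangle-free graph satisfies $\mathcal D_4$ if and only if it is a blow-up of an Andrásfai or a Vega graph.*

For recent applications of these theorems see [1, 9]. With minimum degree $(1/3-o(1))n$ the chromatic number is unbounded, by a construction of Hajnal [8].

At the threshold itself less is known. Brandt [3] showed that a triangle-free graph with $\delta\ge n/3$ is homomorphic to an Andrásfai graph or contains the Petersen graph with one edge contracted. Bourneuf, Charbit and Thomassé [2] showed that the chromatic number is bounded when $\delta\ge n/3-n^{1-\eta}$ for a fixed $\eta>0$. Characterising the maximal triangle-free graphs with $\delta\ge n/3$ is listed as a well-known question in [11, §5.1]. I know of no earlier solution, and of no earlier proof that four colours suffice.

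### The graphs

**Words.** Let $\omega$ be a word whose letters are *digits* $0,1,2\in\mathbb Z_3$ and a symbol $\mathsf H$. Define a three-coloured graph $W(\omega)$ as follows.

- Each digit $c$ gives one vertex of colour $c$.
- Each $\mathsf H$ gives a *rainbow hexagon*, that is, a six-cycle coloured $0,1,2,0,1,2$.
- If $u$ comes from an earlier letter than $v$, then $uv$ is an edge exactly when $\operatorname{col}(v)=\operatorname{col}(u)+1$.

The word is *admissible* if every digit that immediately follows a digit $c$ equals $c+1$. The word $012012\ldots$ of length $3i-1$ gives the Andrásfai graph $\Gamma_i$: send the digit in position $t=0,1,\dots$ to $ti\in\mathbb Z_{3i-1}$. (Compare [11, §5.2].)

**Necklaces.** A *necklace* is a graph $W(\omega)$, where $\omega$ is admissible, begins with $\mathsf H$, and has a second $\mathsf H$ or at least three digits. The graphs $W(\mathsf H^k)$ are the Cayley graphs mentioned in [11, §5.1].

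**The graphs $V_\ell^a$.** For $\ell\ge4$ take $W(\mathsf H012012\ldots)$ with $\ell$ digits. Adding a vertex $x$ adjacent to three alternate vertices of the hexagon gives $V^1_\ell$. Adding also a vertex $y$ adjacent to $x$ and to the other three gives $V^2_\ell$. The Vega graphs are precisely the $V_\ell^a$ with $3\nmid\ell$, and $V^1_4$ is the Grötzsch graph.

**The graphs $\mathrm{Ch}_J$.** The Chvátal graph $\mathrm{Ch}$ (see [7] and [11, Figure 5.1]) consists of $\mathbb Z_8$, in which $j$ is adjacent to $j+3,j+4,j+5$, and a four-cycle $s_0s_1s_2s_3$, in which $s_k$ is adjacent to $2k$ and $2k+1$. Put
$$N^*(j)=\{j+3,\,j+4,\,j+5,\,s^*(j)\},\qquad (s^*(0),\dots,s^*(7))=(s_3,s_1,s_0,s_2,s_1,s_3,s_2,s_0).$$
For $J\subseteq\mathbb Z_8$, form $\mathrm{Ch}_J$ by adding, for each $j\in J$, a vertex $j^*$ adjacent to $N^*(j)$. Join $i^*$ to $j^*$ when $N^*(i)\cap N^*(j)=\varnothing$.

### New results

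**Theorem 1.** *Every maximal triangle-free graph satisfying $\mathcal E_4$ is a blow-up of one of the following:*

1. *an Andrásfai graph;*
2. *a graph $V_\ell^a$ with $\ell\ge4$ and $a\in\{1,2\}$;*
3. *one of the seven graphs $\mathrm{Ch}_J$ with*
$$J=\varnothing,\ \{1,2\},\ \{1,5\},\ \{1,2,5\},\ \{1,2,5,6\},\ \{0,1,4,5\},\ \{1,3,5,7\};$$
4. *a necklace.*

For the converse we need a condition on necklaces. Let $\rho=e^{2\pi i/3}$. Repeat $\omega$ in both directions, decreasing all digits by $1$ from each copy to the next, and call the result $\omega^\infty$. Give each digit $c$ of $\omega^\infty$ the vector $\pm\rho^c$, where the sign changes at every $\mathsf H$.

A *group* is a maximal stretch of equal digits, the letters $\mathsf H$ being ignored. It is *pure* if all its vectors are equal. The necklace is *wild* if there are consecutive groups $B_0,\dots,B_r$ and a vector $v_j$ of each $B_j$ such that

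- $B_1,\dots,B_{r-1}$ are pure, and
- the angles from $v_{j-1}$ to $v_j$, measured in $(-\pi,\pi)$, sum to at most $-\pi$.

Otherwise it is *tame*. For example, $\mathsf H^k$ and $\mathsf{HHH}0$ give tame necklaces, while $\mathsf{HH}0$ gives a wild one.

**Theorem 2.** *For a maximal triangle-free graph $G$ the following are equivalent.*

- (a) *Some blow-up of $G$ has $\delta\ge n/3$.*
- (b) *$G$ satisfies $\mathcal E_k$ for every $k$.*
- (c) *$G$ is a blow-up of a graph in items 1–3 of Theorem 1, or of a tame necklace.*

**Corollary 3.** *Every triangle-free graph with $\delta\ge n/3$ is four-colourable. A maximal one is three-colourable if and only if it contains neither the Grötzsch graph nor the Chvátal graph.*

Section 8 shows that $\mathcal E_4$ cannot be replaced by $\mathcal E_3$ in Theorem 1, and that no single $k$ suffices in Theorem 2(b). It also proves Conjecture 5.3 of [11], refutes Conjecture 5.2, and answers Question 5.4 negatively. We do not determine which wild necklaces satisfy $\mathcal E_4$.

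The proof of Theorem 1 uses Theorem A when $\mathcal D_4$ holds. The new work is the analysis of exact sequences. No computer calculation is used.

## 2. Preliminaries

A triangle-free graph is maximal if and only if any two non-adjacent vertices have a common neighbour. Being maximal triangle-free, $\mathcal D_k$ and $\mathcal E_k$ are each unaffected by blowing up and by identifying *twins* (vertices with equal neighbourhoods).

A properly three-coloured triangle-free graph is *closed* if any two non-adjacent vertices of different colours have a common neighbour.

If $\omega$ is admissible, then $W(\omega)$ is closed. It is triangle-free directly from the definition. Let $u,v$ be non-adjacent vertices from different letters, with $u$ earlier and of colour $c$, and $v$ of colour $c-1$. If one of them lies in a hexagon, its neighbour of colour $c+1$ in that hexagon is a common neighbour. Otherwise the letter following $u$ supplies one. Two non-adjacent vertices of different colours in the same hexagon have a common neighbour there.

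In a necklace, two vertices of equal colour have a common neighbour in the first hexagon, unless both lie in it. In that case a later letter supplies one. Thus necklaces are maximal triangle-free, and so are the graphs $V_\ell^a$. Note also that the hexagon of each letter $\mathsf H$ is exact in $W(\omega)$.

An exact sequence of length $3m$ induces an $m$-regular graph on its $3m$ positions, so $m$ is even. For $m=2$ the sequence is an induced hexagon. By Theorem A, Theorem 1 therefore follows from three propositions. In each of them, $G$ is maximal triangle-free and satisfies $\mathcal E_4$.

**Proposition 4.** *If $G$ contains $\mathrm{Ch}$, then $G$ is a blow-up of a graph in item 3.*

**Proposition 5.** *If $G$ has an exact hexagon and does not contain $\mathrm{Ch}$, then $G$ is a blow-up of a necklace or of some $V^a_{3k}$ with $k\ge2$.*

**Proposition 6.** *If $G$ has an exact sequence of length $12$ but no exact hexagon, then $G$ contains $\mathrm{Ch}$.*

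## 3. Proof of Proposition 4

The graph $\mathrm{Ch}$ is twin-free and maximal triangle-free. Hence every homomorphism from $\mathrm{Ch}$ to a triangle-free graph is an induced embedding. It has the automorphisms $j\mapsto j+2$, $s_k\mapsto s_{k+1}$ (rotation) and $j\mapsto3-j$, $s_k\mapsto s_{1-k}$ (reflection).

The maximal independent subsets of $\mathbb Z_8$ are the triples of consecutive residues. Each extends by exactly two choices of $s_k$. The only maximal independent sets containing two of the $s_k$ are the sets $N(s_k)$. So $\alpha(\mathrm{Ch})=4$, and the independent four-sets are the twelve neighbourhoods and the eight sets $N^*(j)$.

No three of these sets partition $V(\mathrm{Ch})$. Otherwise one part would be, say, $N(s_0)=\{0,1,s_1,s_3\}$. The other two would contain $\{2,3,4\}$ and $\{5,6,7\}$, and neither could contain $s_2$.

Since $\alpha(\mathrm{Ch})=4$, a copy of $\mathrm{Ch}$ in $G$ is light, hence exact. So the neighbours of any vertex of $G$ in this copy form one of the twenty sets. Two vertices with disjoint sets have no common neighbour and are therefore adjacent. Two vertices with intersecting sets are non-adjacent. Thus $G$ is a blow-up of some $\mathrm{Ch}_J$.

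In $\mathrm{Ch}_J$ consider
$$X=\{0,2,5,7,s_0,s_3\}.$$
The vertices $1^*,6^*$ have one neighbour in $X$, the vertices $2^*,5^*$ have three, and all others have two. Apply $\mathcal E_2$ to $X$ and to $V(\mathrm{Ch})\setminus X$, and rotate. We obtain:

(R1) $J$ meets $\{1,6\}$ if and only if it meets $\{2,5\}$. It meets $\{0,3\}$ if and only if it meets $\{4,7\}$.

If $1,2\in J$, replace $1,2$ by $1^*,2^*$ in $V(\mathrm{Ch})$. Every vertex has four neighbours in the resulting set, except that $4^*$ and $7^*$ have three. By $\mathcal E_4$ and (R1):

(R2) If $1,2\in J$, then $J\subseteq\{1,2,5,6\}$.

If $J$ contains a rotation of $\{1,2\}$, then up to symmetry it is $\{1,2\}$, $\{1,2,5\}$ or $\{1,2,5,6\}$. Otherwise, by (R1), $J$ is the union of one of $\varnothing,\{1,5\},\{2,6\}$ and one of $\varnothing,\{3,7\},\{0,4\}$. Up to symmetry this gives the other four sets in item 3. ∎

## 4. Closed graphs

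**Lemma 7.** *Let $T$ be closed, and suppose that every rainbow hexagon in $T$ is exact. Then $T$, with its colouring, is a blow-up of $W(\omega)$ for an admissible word $\omega$.*

*Proof.* For $u$ of colour $c$ and $v$ of colour $c+1$, write $u\to v$ if they are adjacent and $v\to u$ otherwise. Order the strong components of this digraph so that all arcs between components point forward. Adjacency between components then follows the rule defining $W(\omega)$. We show that every non-trivial component $Z$ is a blow-up of a rainbow hexagon.

On a shortest directed cycle in $Z$, non-consecutive vertices have equal colours. So this cycle has length three or four.

- A directed three-cycle is an independent set with three colours, because $T$ is triangle-free.
- A shortest cycle of length four has the form $r\to g\to r'\to g'\to r$, with colours $c,c+1,c,c+1$. A common neighbour $b$ of $g$ and $r'$ is adjacent to neither $r$ nor $g'$. So $\{r,g',b\}$ is independent.

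In both cases $Z$ meets an independent triple with three colours. Common neighbours of its three pairs complete it to a rainbow hexagon $S=t_0\dots t_5$. This is a directed cycle, so $S\subseteq Z$.

A vertex $v$ has exactly two neighbours on $S$. Call $v$ *early* if both have colour $\operatorname{col}(v)+1$, and *late* if both have colour $\operatorname{col}(v)-1$. Otherwise its neighbours on $S$ are $t_{i-1},t_{i+1}$ for some $t_i$ of the same colour as $v$, and we say that $v$ has *type* $i$.

Let $u$ be early, say of colour $0$, and let $v$ be a non-early vertex of another colour.

- If $v$ has colour $2$, it shares with $u$ a neighbour of colour $1$ on $S$. So $u,v$ are non-adjacent.
- If $v$ has colour $1$, it has a neighbour of colour $0$ on $S$. A common neighbour of $u,v$ would then have at most one neighbour on $S$. So $u,v$ are adjacent.

In both cases $u\to v$. Hence no arc enters the set of early vertices. Negating the colours reverses all arcs, so no arc leaves the set of late vertices. Thus every vertex of $Z$ has a type.

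Vertices of types $i$ and $i+1$ are adjacent, since a common neighbour could have at most one neighbour on $S$. Any other two vertices of $Z$ share a colour or a neighbour. So $Z$ is a blow-up of $S$.

We have shown that $T$ is a blow-up of some $W(\omega)$. Merge consecutive equal digits, which are twins. If a digit $c$ were immediately followed by $c-1$, their common neighbour would have to lie between them. Hence $\omega$ is admissible. ∎

The set of vertices corresponding to one digit will be called a *layer*.

## 5. Proof of Proposition 5

We may assume that $G$ is twin-free. Let $h_0\dots h_5$ be an exact hexagon. For $i\in\mathbb Z_6$, let $A_i$ be the set of common neighbours of $h_{i-1},h_{i+1}$, so that $h_i\in A_i$. Let $C_i=C_{i+3}$ be the set of common neighbours of $h_i,h_{i+3}$. These nine sets are non-empty and partition $V(G)$.

Adjacent vertices have no common neighbour, so the only possible edges are of the forms
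$$A_iA_{i+1},\qquad A_iA_{i+3},\qquad A_iC_i,\qquad C_iC_{i+1}.$$
This pattern on nine classes has exactly four triangles, and they are edge-disjoint:
$$C=(C_0,C_1,C_2),\qquad T_i=(A_i,C_i,A_{i+3})\quad(i=0,1,2).$$
By maximality, $A_i$ is complete to $A_{i+1}$, and the four tripartite graphs $C,T_0,T_1,T_2$ are closed. We colour their parts $0,1,2$ in the order displayed.

A vertex with three neighbours on a rainbow hexagon in one of these graphs would have neighbours in all three parts. The pattern forbids this. So each such hexagon is light, hence exact in $G$, and Lemma 7 applies to all four graphs.

Call $i\in\mathbb Z_3$ *split* if there is an edge between $A_i$ and $A_{i+3}$. If $i$ is not split, closedness makes $C_i$ complete to $A_i\cup A_{i+3}$. As $G$ is twin-free, we then have $A_i=\{h_i\}$ and $A_{i+3}=\{h_{i+3}\}$. So if no index is split, $G$ is the necklace $W(\mathsf H\omega)$, where $\omega$ is the word of $C$.

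Assume from now on that some index is split. If $C$ had a rainbow hexagon, every vertex of $A_i\cup A_{i+3}$ would be adjacent to its two vertices in $C_i$, and no $i$ would be split. So the word $\omega$ of $C$ consists of $\ell\ge3$ digits. We state the next three claims for the index $2$; by symmetry they hold for every index.

**Claim 1.** *If $2$ is split and $C_2$ is not complete to $C_0\cup C_1$, then the word of $T_2$ is $(012)^k$ with $k\ge2$.*

Suppose $T_2$ had a rainbow hexagon. All of $C_0\cup C_1$ would be adjacent to its two vertices in $C_2$, so there would be no $C_0C_1$-edges. Closedness of $C$ would then make $C_2$ complete to $C_0\cup C_1$. Hence the word consists of digits.

The vertex $h_2$ is complete to $C_2$ and has no neighbour in $A_5$, so the word begins with $0$. Likewise $h_5$ shows that it ends with $2$. An $A_2A_5$-edge forces $k\ge2$.

**Claim 2.** *If $2$ is split, then $C_2$ is a single layer of $C$.*

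Otherwise $C_2$ is not complete to $C_0\cup C_1$, so by Claim 1 it also comprises at least two layers of $T_2$. There are $w,w'\in C_2$ that lie in successive $C_2$-layers of $C$ and in different layers of $T_2$. Indeed, if there were none, all of $C_2$ would lie in one layer of $T_2$.

The two words give paths $w\,r\,g\,w'$ and $w\,v\,u\,w'$, where $r\in C_0$, $g\in C_1$, and one of $u,v$ lies in each of $A_2,A_5$. Shifting the indices of the hexagon by $3$ if necessary, assume $v\in A_5$ and $u\in A_2$. Then
$$(0,\dots,7;\ s_0,\dots,s_3)\mapsto(h_0,w,w',h_1,v,h_5,h_2,u;\ r,g,h_4,h_3)$$
embeds $\mathrm{Ch}$, a contradiction.

**Claim 3.** *If $2$ is split, then $C_2$ is neither the first nor the last layer of $C$.*

Otherwise $\ell=3$ by Claim 2, and by symmetry there are no $C_2C_0$-edges. Take an edge $uv$ with $u\in A_2$ and $v\in A_5$. Let $w\in C_2$ be a common neighbour of $v,h_2$, and let $r\in C_0$.

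The hexagon $w\,h_2\,h_3\,r\,h_0\,h_5$ is light, since a vertex with three neighbours on it would give a $C_2C_0$-edge. But $u$ has only one neighbour on it, namely $h_3$. This contradicts $\mathcal E_2$.

**Claim 4.** *Only one index is split.*

Otherwise Claims 2 and 3 give $\ell=4$, and we may assume that $\omega=2012$ with $0$ and $1$ split. Take $b,b'$ from the first and last layers of $C$. Take edges $a_0a_3$ and $a_1a_4$ with $a_j\in A_j$. Let $c_j\in C_j$ be a common neighbour of $a_j$ and $h_{j+3}$. Then
$$(0,\dots,7;\ s_0,\dots,s_3)\mapsto(c_3,c_0,a_1,a_3,c_4,c_1,a_0,a_4;\ b,h_2,b',h_5)$$
embeds $\mathrm{Ch}$, a contradiction.

Let $2$ be the split index. Since $G$ is twin-free, the layers of $C$ within $C_0\cup C_1$ are single vertices. By Claims 2 and 3 the layers of $C$ are, in order,
$$(r'),\quad g,\quad C_2,\quad r,\quad (g'),$$
where $r,r'\in C_0$, $g,g'\in C_1$, and the bracketed vertices may be absent.

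Consider the hexagon $S=r\,h_0\,h_1\,g\,h_4\,h_3$. The graph $G$ consists of $S$, $T_2$, and possibly $r',g'$. Outside $T_2$, the vertices of $A_2$, $C_2$ and $A_5$ have neighbourhoods $\{h_1,h_3\}$, $\{r,g\}$ and $\{h_0,h_4\}$ respectively. These are the three antipodal pairs of $S$. So $S\cup T_2$ is a blow-up of the necklace $W(\mathsf H\omega')$, where $\omega'$ is the word of $T_2$.

If $r'$ and $g'$ are both absent, we are done. Otherwise Claim 1 gives $\omega'=(012)^k$ with $k\ge2$. The vertices $r'$ and $g'$ are adjacent to the alternate triples $\{h_0,g,h_3\}$ and $\{r,h_1,h_4\}$ respectively, to each other, and to nothing else. So $G$ is $V^1_{3k}$ or $V^2_{3k}$. ∎

## 6. Proof of Proposition 6

After blowing up $G$, we may assume that the exact sequence is a set $K$ of twelve vertices. It induces a 4-regular graph. The *trace* $\operatorname{tr}(v)=N(v)\cap K$ of each vertex of $G$ is an independent four-set, and adjacent vertices have disjoint traces.

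Since $G$ has no exact hexagon, it has no light sequence of length six. Hence:

(H) In every closed walk of length six, one of the two alternate triples has a common neighbour.

Call non-adjacent vertices $u,v$ *far* if their traces are disjoint. They have a common neighbour, and every common neighbour has trace
$$\tau(u,v)=K\setminus(\operatorname{tr}u\cup\operatorname{tr}v).$$
In particular, $\tau(u,v)$ is independent. We distinguish cases according to $\alpha(K)\ge4$.

### Case 1: $\alpha(K)\ge6$

An independent six-set meets all 24 edges, so $K$ is bipartite with parts $P,Q$ of size six. Every non-adjacent pair $u\in P$, $v\in Q$ is far. The independence of $\tau(u,v)$ shows that these pairs form three disjoint copies of $K_{2,2}$. So $K$ is a hexagon with every vertex doubled.

By (H), some vertex $z$ has neighbours in all three twin pairs of $P$, say. Then $\operatorname{tr}z=P\setminus\{k,k'\}$, with $k,k'$ in different pairs. Now $z,k$ are far, but $\tau(z,k)$ contains $k'$ and two of its neighbours. This is a contradiction.

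### Case 2: $\alpha(K)=5$

Let $I=\{1,\dots,5\}$ be independent. The graph $F=K-I$ has seven vertices and four edges. The *label* of $f\in F$ is $N(f)\cap I$, which has size $4-\deg_F(f)\ge1$. Adjacent vertices have disjoint labels, and each element of $I$ lies in four labels.

Thus $F$ has no component $K_2$ or $K_{1,4}$. Moreover, a leaf and an adjacent vertex of degree two have complementary labels. Apart from isolated vertices, $F$ is a four-cycle, a path with four edges, a claw with one edge subdivided, or two paths with two edges each. The label of an isolated vertex misses exactly one element of $I$.

(∗) *If isolated vertices $d,d'$ miss different elements $j,j'$, then every label contains $j$ or $j'$.*

Indeed, the pairs $d,j$ and $d',j'$ are far. Let $z,z'$ be respective common neighbours. By (H) applied to $d\,z\,j\,d'\,z'\,j'$, the sets $\tau(d,j)$ and $\tau(d',j')$ are disjoint. A vertex whose label avoids $j$ and $j'$ would lie in both.

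*Four-cycle.* The labels of two opposite vertices are disjoint from those of the other two. So some two opposite vertices have the same label, say $\{1,2\}$. Each of $1,2$ is then missed by one of the three isolated vertices. The other two vertices of the cycle contradict (∗).

*Path $f_1\dots f_5$.* The labels of $f_1,f_2,f_4,f_5$ cover each element of $I$ twice. So the two isolated vertices miss the two elements of the label of $f_3$. Then $f_2$ contradicts (∗).

*Subdivided claw.* Let the centre have label $\{1\}$. The two labels on the long arm partition $I$. Counting shows that the two other leaves and the two isolated vertices each miss exactly one of $2,3,4,5$, and that these four elements are distinct. The centre contradicts (∗).

*Two paths.* The ends of each path have equal labels. Counting shows that these two three-sets cover $I$ and meet in the element missed by the isolated vertex. So $K$ consists of

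- four twin pairs $P,Q,R,S$, with $P$ complete to $Q$ and $R$ complete to $S$;
- four vertices $e_{PR},e_{PS},e_{QR},e_{QS}$, each adjacent to the two pairs in its subscript.

Put $I_1=P\cup R\cup\{e_{QS}\}$ and $I_2=Q\cup S\cup\{e_{PR}\}$. Call $t\in I_i$ *omitted* if $I_i\setminus\{t\}$ is the trace of a vertex of $G$.

Choose representatives $p,q,r,s$ of the four pairs and apply (H) to $p\,q\,e_{QS}\,s\,r\,e_{PR}$. The resulting vertex has its trace inside $I_1$ or $I_2$. So one of the four unchosen vertices is omitted. As this holds for every choice, some pair consists of two omitted vertices. By symmetry let it be $P=\{p,p'\}$.

Take $z,z'$ with traces $I_1\setminus\{p'\}$ and $I_1\setminus\{p\}$. The pairs $z,p'$ and $z',p$ are far. Respective common neighbours $y,y'$ have traces $S\cup\{e_{QR},p'\}$ and $S\cup\{e_{QR},p\}$. In the closed walk $p\,z\,y\,p'\,z'\,y'$, the traces of each alternate triple cover eleven vertices of $K$. This contradicts (H).

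### Case 3: $\alpha(K)=4$

We show that $K$ is $\mathrm{Ch}$ or $W(\mathsf{HH})$. Fix $v\in K$ and let $F$ be the graph induced on its seven non-neighbours in $K$. It has eight edges and $\alpha(F)\le3$. The four neighbours of $v$ are joined to four independent triples of $F$, which cover each $f\in F$ exactly $4-\deg_F(f)$ times.

The graph $F$ is not bipartite, and a seven-cycle in it would have a chord. So $F$ consists of a pentagon $c_0\dots c_4$, two vertices $p,q$, and three more edges. If $p,q$ are adjacent, then up to symmetry these edges are

- (i) $pq,\ pc_0,\ pc_2$; or
- (ii) $pq,\ pc_0,\ qc_1$; or
- (iii) $pq,\ pc_0,\ qc_2$.

If they are not adjacent, we may assume that $p$ is adjacent to $c_0,c_2$. Then $\alpha(F)\le3$ forces the edge $qc_1$, and $F$ is isomorphic to (i).

In each case the four triples are determined up to an automorphism of $F$.

- (i) Up to symmetry the triple containing $p$ is $pc_1c_3$. The others must then be $qc_1c_4$, $qc_2c_4$, $qc_0c_3$.
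- (ii) The two triples containing $c_3$ must be $c_3c_0q$ and $c_3c_1p$. The others are $pc_2c_4$ and $qc_2c_4$.
- (iii) The triples containing $c_0$ and $c_2$ must be $c_0c_3q$ and $c_2c_4p$. The others are either $c_1pc_3,\ c_1qc_4$ or $c_1pc_4,\ c_1qc_3$. The second option is impossible, since $\{c_2,c_4,p\}$ and two neighbours of $v$ would form an independent five-set.

So there are at most three possible rooted graphs $(K,v)$, and it suffices to exhibit one of each kind. The pair $(\mathrm{Ch},0)$ gives (i), as $1$ is a leaf of $F$. The pair $(\mathrm{Ch},s_0)$ gives (ii), as the only vertices of degree three in $F$ are the adjacent vertices $2$ and $7$.

In $W(\mathsf{HH})$, an independent triple in one hexagon dominates the other hexagon. So $\alpha=4$, and every independent four-set has two vertices in each hexagon. Here $F$ has exactly two vertices of degree three, and they are non-adjacent. This gives (iii).

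If $K\cong W(\mathsf{HH})$, then by the last paragraph its two hexagons are exact in $G$, which is excluded. Hence $K\cong\mathrm{Ch}$. As $\mathrm{Ch}$ is twin-free, it was present before we blew up $G$. ∎

This completes the proof of Theorem 1.

## 7. Proof of Theorem 2

As in [5], we work with weighted graphs and linear programming duality. A non-negative real weighting $\xi$ of $V(G)$, of total weight $|\xi|$, is *light* if $\xi(N(v))\le|\xi|/3$ for all $v$. It is *exact* if equality always holds.

Let $M$ be three times the adjacency matrix minus the all-ones matrix. Condition (a) says that $Mw\ge0$ for some $w\ge\mathbf 1$. Since $M$ is symmetric, Farkas' lemma shows that this fails exactly when some $\xi\ge0$ has $M\xi\le0$ and $M\xi\ne0$. Both systems have integer solutions if they have real ones. Thus (a) and (b) are both equivalent to the statement that every light weighting is exact.

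By Theorem 1, it remains to verify (a) for items 1–3 and to treat necklaces.

### Items 1–3

We need positive integer weights for which every neighbourhood has at least a third of the total weight. The graph $\Gamma_i$ is $i$-regular on $3i-1$ vertices. Each Vega graph has a $\kappa$-regular blow-up on $3\kappa-1$ vertices for some $\kappa$; see [4] or [10, Fact 4.2].

In $V^a_{3k}$, label the hexagon $g_0\dots g_5$ so that digits $c$ are adjacent to $g_c,g_{c+3}$, and $x$ is adjacent to $g_0,g_2,g_4$. Give every digit weight $4$, give $g_1,g_4$ weight $4k-2$, and give the other $g_i$ weight $4k$.

- If $a=2$, give $x$ and $y$ weight $2$.
- If $a=1$, give $x$ weight $4$ and add $(-1)^i$ to the weight of $g_i$.

Digits $0,1,2$ are adjacent to $k,k+1,k$ digits respectively. So the total weight is $36k$, and every neighbourhood has weight at least $12k$.

For the graphs $\mathrm{Ch}_J$ use the following weights.

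| $J$ | weights | total | least weight of a neighbourhood |
|---|---|---|---|
| $\varnothing$, $\{1,2\}$, $\{1,2,5,6\}$, $\{1,3,5,7\}$ | $1$ on $j,j^*$ for $j\in J$; otherwise $2$ | 24 | 8 |
| $\{0,1,4,5\}$ | $2$ on $s_1,s_3$; otherwise $1$ | 18 | 6 |
| $\{1,5\}$ | $1$ on $1,5$; $3$ on $0,4,s_1,s_3$; otherwise $2$ | 30 | 10 |
| $\{1,2,5\}$ | sum of the weights for $\{1,2\}$ and $\{1,5\}$, plus $1$ on the set $X$ of §3 | 60 | 20 |

### Necklaces

**Lemma 8.** *A necklace $W(\omega)$ has a light non-exact weighting if and only if it is wild.*

*Proof.* **Step 1: weightings as paths in the plane.** Let $\xi$ be a weighting. Consider a gap of $\omega$, including the two ends. Let $P$ and $Q$ be the sums of $\xi(v)\rho^{\operatorname{col}(v)}$ over the vertices before and after the gap, and put
$$\Phi=\frac{\rho P+\rho^{-1}Q}{\rho-\rho^{-1}}.$$
Passing a letter adds the sum of $\xi(v)\rho^{\operatorname{col}(v)}$ over its vertices to $\Phi$. Also $\Phi_{\rm end}=\rho^{-1}\Phi_{\rm start}$.

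Write $\det(a,b)=\operatorname{Im}(\bar ab)$. The weight of colour $c-1$ before the gap plus the weight of colour $c+1$ after it equals
$$\frac{|\xi|}3+\frac2{\sqrt3}\det(\Phi,\rho^c).\tag{1}$$
This holds because $\frac13+\frac23\operatorname{Re}\rho^j$ is the indicator of $3\mid j$. If $v$ is a digit $c$ next to the gap, then (1) equals $\xi(N(v))$.

Suppose $\xi$ is light, and let $t_0\dots t_5$ be the hexagon of a letter $\mathsf H$. This hexagon is exact, so $\sum_i\xi(N(t_i))=2|\xi|$ and every term equals $|\xi|/3$.

Put $d_i=\xi(t_i)-\xi(t_{i+3})$. Comparing $N(t_i)$ with $N(t_{i+3})$ gives $d_{i+1}=-d_{i-1}$. Hence $d_i=d_{i+6}=-d_i$, so antipodal vertices have equal weights. Therefore $\xi(N(t_i))$ is the mean of (1) over the two adjacent gaps. It follows that passing the hexagon changes $\Phi$ to $-\Phi$.

Thus a light weighting assigns numbers $\Phi$ to the gaps such that:

- each $\mathsf H$ changes the sign of $\Phi$;
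- each digit $c$ adds a non-negative multiple of $\rho^c$, and there $\det(\Phi,\rho^c)\le0$;
- $\Phi_{\rm end}=\rho^{-1}\Phi_{\rm start}$.

The weighting is non-exact precisely when one of these determinants is negative.

Conversely, every such assignment comes from a light weighting. Each complex number is a non-negative combination of $1,\rho,\rho^2$, so the jump at each $\mathsf H$ can be realised with equal weights on antipodal vertices. The jumps and the end condition determine $\Phi$.

If $\omega$ has no digits, the lemma follows. Otherwise let it have $p$ digits and $h$ letters $\mathsf H$, and put $\lambda=(-1)^h\rho^{-1}\ne1$. The vectors $u_t$ ($t\in\mathbb Z$) of the digits of $\omega^\infty$ satisfy $u_{t+p}=\lambda u_t$.

Extend $\Phi$ to $\omega^\infty$, multiplying by $\rho^{-1}$ from each copy to the next. Then multiply it by the sign that changes at each $\mathsf H$. We see that a light non-exact weighting exists if and only if there is a polygonal path $(f_t)_{t\in\mathbb Z}$ with
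$$f_t-f_{t-1}\in\mathbb R_{\ge0}\,u_t,\qquad \det(f_t,u_t)\le0,\qquad f_{t+p}=\lambda f_t,\tag{2}$$
and with at least one negative determinant.

**Step 2: a wild necklace has such a path.** Take a witness $v_0,\dots,v_r$ with $r$ minimal. Each of its angles is $\pm\pi/3$ or $\pm2\pi/3$, so $r\ge2$. By minimality, the accumulated angle at each of $v_1,\dots,v_{r-1}$ is $-\pi/3$ or $-2\pi/3$. At $v_r$ it is $-\pi$ or $-4\pi/3$.

In the first case, start at $0$ and take unit steps at the two digits carrying $v_0$ and $v_r=-v_0$, and no other steps. In the second case $v_0+v_{r-1}+v_r=0$, and we take one further unit step at the last digit of $B_{r-1}$.

In both cases the path returns to $0$. Its determinants are negative in $B_1,\dots,B_{r-1}$ and zero elsewhere. The locally finite sum $\sum_{k\in\mathbb Z}\lambda^kf_{t-kp}$ of its translates satisfies (2) and has a negative determinant.

**Step 3: such a path makes the necklace wild.** Call a group a *break* if it is not pure, or if the path meets $0$ along it, endpoints included. Along a break the path stays on the line through $0$ spanned by the vectors of the group. For a non-pure group this follows from $\det(f,u)\le0$ and $\det(f,-u)\le0$. So all determinants in a break vanish, and some group is not a break.

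Consider a maximal run of consecutive non-breaks. Along it the path avoids $0$. By (2), a continuous choice $\theta$ of its argument is non-increasing.

For each group of the run, choose the argument $\varphi$ of its vector so that $\theta-\varphi\in[0,\pi]$ along that group. The values of $\varphi$ for consecutive groups differ by at most $\pi$, and their vectors are not parallel. So the difference is their angle measured in $(-\pi,\pi)$.

Suppose there are no breaks. Then $\varphi$ changes in each period by a fixed amount, which is congruent to $\arg\lambda$ and hence non-zero. Since $\varphi\le\theta$, this amount is negative. So the necklace is wild.

Otherwise the run is finite, by periodicity. Let it lead from the point $f$ to the point $f'$, with arguments $\theta\ge\theta'$. The preceding break contains the vector $f/|f|$: either it contains both directions of its line, or the path travels in it from $0$ to $f$. Likewise the following break contains $-f'/|f'|$.

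Assign to these two vectors the arguments $\theta$ and $\theta'-\pi$. The same rule for angles applies at both ends of the run. So the angles sum to $\theta'-\pi-\theta\le-\pi$, and the necklace is wild. ∎

This proves Theorem 2.

## 8. Consequences and sharpness

**Proof of Corollary 3.** Extend the graph to a maximal triangle-free graph and apply Theorem 1. Andrásfai graphs and necklaces are three-colourable. The graph $V_\ell^a$ is covered by the neighbourhoods of four consecutive vertices of its hexagon. The graph $\mathrm{Ch}_J$ is covered by the neighbourhoods of $s_0,\dots,s_3$. Neighbourhoods are independent, so four colours suffice. Finally, $V_\ell^a$ contains the Grötzsch graph, $\mathrm{Ch}_J$ contains the Chvátal graph, and both of these are four-chromatic. ∎

**Proposition 9.** *The Clebsch graph is maximal triangle-free and satisfies $\mathcal D_3$, but it is not a blow-up of a graph in Theorem 1.*

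Consequently $\mathcal E_3$ does not suffice in Theorem 1. The Clebsch graph also fails $\mathcal D_4$, which proves [11, Conjecture 5.3]: some finite maximal triangle-free graph satisfies $\mathcal D_3$ but not $\mathcal D_4$.

*Proof.* The Clebsch graph is strongly regular with parameters $(16,5,0,2)$. So it is maximal triangle-free, and its adjacency matrix $A$ satisfies $(A^2+2A)\xi=3\xi+2|\xi|\mathbf 1$.

Let $\xi$ be the multiplicity vector of a light sequence of length $3m$, where $m\le3$. Then $z=m\mathbf 1-A\xi$ is a non-negative integer vector with $|z|=m$, and
$$(A+2I)z=m\mathbf 1-3\xi.$$
If $z(v)>0$, this forces $2z(v)+z(N(v))=m$. So $z$ is the indicator of $m$ vertices inducing an $(m-2)$-regular graph. This is impossible for $m=1$ and $m=3$. For $m=2$, a vertex adjacent to exactly one of the two gives $1\equiv2\pmod3$. Hence $\mathcal D_3$ holds.

In particular there is no exact hexagon, which excludes necklaces. The uniform weighting is light and not exact, which excludes items 1–3 by Theorem 2. ∎

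**No single $\mathcal E_k$ implies all the others.** This contrasts with $\mathcal D_4$, which by Theorem A implies every $\mathcal D_k$ for maximal triangle-free graphs. The necklace $W(\mathsf H^{2j}0)$ is wild, since all its angles are $-2\pi/3$. For this word, a non-zero solution of (2) has $f_t\ne0$ for all $t$. So every light non-exact sequence has at least two terms in each hexagon. Hence this graph satisfies $\mathcal E_k$ whenever $3k<4j$.

**Two further problems from [11].** The necklace $W(\mathsf H012)$ has nine vertices, eight of degree three and one of degree four. It has an exact hexagon, so it is not a blow-up of an Andrásfai or Vega graph.

Question 5.4 of [11] asks whether a maximal triangle-free graph with $\delta\ge n/3$ and some degree above $n/3$ must be such a blow-up. This example shows that the answer is no.

The same example is an induced subgraph of the Grötzsch graph $V_4^1$, which satisfies $\mathcal D_4$. So no family of forbidden induced subgraphs characterises $\mathcal D_4$ among maximal triangle-free graphs. This refutes Conjecture 5.2 of [11].
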